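\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}{\noindent{\bf Proof:} }{\hspace*{\fill}$\Box$\vspace{2mm}}
\DeclareMathOperator{\Int}{int}

\title{\LARGE\bf Non-crossing Connectors in Pseudo-Disks:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $R_1,\ldots,R_n$ be pseudo-disks in the plane and let $P_i \subset R_i$ be pairwise disjoint finite sets. Kratochv\'{\i}l and Ueckerdt showed that there are pairwise disjoint curves $\gamma_i$ with $P_i \subset \gamma_i \subset R_i$.

We give a simpler proof. It uses closed curves, picks up one point at a time, and counts the crossings on a single path. The same proof applies to non-piercing regions, even if they have holes.
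\end{abstract}

\section{Introduction}

Disjoint finite point sets in the plane can always be joined by disjoint curves, one curve for each set. This may fail when each curve is confined to a prescribed region. For instance, two rectangles forming a plus sign do not allow disjoint curves from left to right and from top to bottom. The boundaries of these rectangles cross four times. Kratochv\'{\i}l and Ueckerdt~\cite{KU} proved that no obstruction exists if any two boundaries cross at most twice, that is, if the regions are pseudo-disks. This theorem is the subject of the present note.

\medskip
\noindent
\textbf{Related work.} From their theorem, Kratochv\'{\i}l and Ueckerdt derive a polynomial-time test for axis-aligned rectangles. They also show that the problem becomes NP-complete when four crossings per pair are allowed. Silveira, Speckmann and Verbeek~\cite{SSV} apply the theorem to paths between vertical segments. Keszegh and P\'alv\"olgyi~\cite{KP} solve a related drawing problem for Delaunay graphs of pseudo-disks, where curves may share endpoints. Other results on pseudo-disks, such as the existence of planar supports~\cite{RR} and the sweeping theorem~\cite{DGRR}, have been extended to non-piercing regions.

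The only earlier proof of the theorem that we know is the original one. It treats the regions in turn. The curves drawn so far cut the next region into components, whose adjacency graph is shown to be a rooted tree. One selects a lowest component that contains points to be connected, collects these points on an auxiliary curve, and reroutes the border to the parent component around that curve. The tree may change in this step, so one has to check that the total depth of the points goes down.

\medskip
\noindent
\textbf{Our results.} We prove the full theorem without this decomposition and its tree. To reach a new point we draw an arbitrary path to it and look at the last crossing on the path. Either the path can be shortcut along the crossed curve, or the crossed curve can be led around the end of the path. In both cases the path loses a crossing. We keep all curves closed, so that there are no loose ends to get around.

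Three ideas are taken from~\cite{KU}: the order of the regions, the use of thin detours, and the observation that whatever a curve cuts off from a later region lies in the curve's own region. Our derivation of the last fact is close to a parity lemma of Buzaglo, Pinchasi and Rote~\cite[Lemma~1]{BPR}. Shortcutting is the standard way to remove repeated crossings. Our contribution is to combine these so that a crossing count is all the bookkeeping needed.

Section~\ref{sec:problem} fixes the notation and Section~\ref{sec:pseudo-disks} contains the proof. In Section~\ref{sec:non-piercing} we note that it extends to non-piercing regions, a case we have not found in the literature.

\section{The non-crossing connectors problem}\label{sec:problem}

A \emph{region} is a compact subset of the plane bounded by a simple closed curve. Regions $R_1,\ldots,R_n$ are \emph{pseudo-disks} if any two of their boundaries are disjoint, or have exactly two common points and cross at both. We are given pairwise disjoint finite sets $P_i \subset R_i$, and we call the points of $P = P_1 \cup \cdots \cup P_n$ \emph{terminals}. Terminals may lie on the boundaries of the regions. \emph{Non-crossing connectors} are pairwise disjoint curves $\gamma_1,\ldots,\gamma_n$ with $P_i \subset \gamma_i \subset R_i$ for all $i$.

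Every finite plane graph is mapped to a polygonal one by some homeomorphism of the plane~\cite[Chapter~10]{Moise}. Hence we may assume, as in~\cite{KU}, that the regions are polygons. All curves below are polygonal. We use two immediate consequences of the Jordan curve theorem.

\begin{itemize}
\item[\textbf{(A)}] \emph{For any two of the pseudo-disks, $R \setminus \Int R'$ is connected, and it stays so when finitely many points are removed.}

Indeed, this set is empty, or all of $R$, or $R$ with a hole, or a polygon bounded by one arc of each boundary.

\item[\textbf{(B)}] \emph{Let $c$ be a simple closed curve, let $x \in c \cap \Int R$, and let $\sigma$ be the closure of the component of $c \cap \Int R$ that contains $x$. Then the two sides of $\sigma$ at $x$ lie in different components of $R \setminus \sigma$.}

Indeed, either $\sigma = c$, or $\sigma$ is an arc with both ends on $\partial R$ and can be closed up by an arc outside $R$.
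\end{itemize}

We call $\sigma$ the \emph{piece} of $c$ in $R$ through $x$.

\section{Pseudo-Disks}\label{sec:pseudo-disks}

A \emph{loop} for $R_i$ is a simple closed curve contained in $(\Int R_i \setminus P) \cup P_i$. Thus a loop avoids all foreign terminals, and it touches the boundary of its region only in its own terminals. The following lemma lets a loop pick up one more terminal.

\begin{lemma}\label{lem:insert}
Let $c_1,\ldots,c_i$ be disjoint loops for the pseudo-disks $R_1,\ldots,R_i$. Let $p \in c_i \setminus P$ lie outside $R_1 \cup \cdots \cup R_{i-1}$, and let $q \in P_i \setminus c_i$. Then the loops can be redrawn so that they are still disjoint, none of them loses a terminal, and $c_i$ contains both $p$ and $q$.
\end{lemma}

\begin{proof}
Draw a simple path $\alpha$ from $p$ to $q$ with $\alpha \setminus \{q\} \subset \Int R_i \setminus P$. We take it in general position, so that it meets the loops in $p$ and in finitely many crossings. We use induction on the number of these crossings. Let $x$ be the last point of $\alpha$ on a loop, say $x \in c_j$, and let $\tau$ be the part of $\alpha$ from $x$ to $q$.

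If $j = i$, delete from $c_i$ a short open arc that starts at $x$ and avoids $P \cup \{p\}$. Close the gap by following $\tau$ to $q$ and returning closely beside $\tau$, and we are done.

So let $j < i$, and let $\sigma$ be the piece of $c_j$ in $R_i$ through $x$. We reduce the number of crossings as shown in Figure~\ref{fig:moves}.

\smallskip
\noindent
\emph{Case 1: $\alpha$ meets $\sigma$ more than once.} Let $u$ be the first point of $\alpha$ on $\sigma$. Leave $\alpha$ just before $u$, run closely beside $\sigma$ within $\Int R_i \setminus P$, and rejoin $\alpha$ just after $x$, crossing $\sigma$ once if necessary. Since the loops are simple and disjoint, the new part has no other crossing. So at least two crossings are traded for at most one.

\smallskip
\noindent
\emph{Case 2: $\alpha$ meets $\sigma$ only in $x$.} By (B), the point $p$ and the set $\tau \setminus \{x\}$ lie in different components of $R_i \setminus \sigma$. The set $M = R_i \setminus (\Int R_j \cup P_j)$ contains $p$, misses $c_j$, and is connected by (A). Hence $\tau$ misses $M$. As $\tau$ also misses $P_j$, we get $\tau \subset \Int R_j$.

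Replace a short terminal-free arc of $c_j$ around $x$ by a hairpin that runs along one side of $\tau$, around $q$, and back along the other side. A sufficiently thin hairpin lies in $\Int R_j \setminus P$ and avoids $\alpha$, the rest of $c_j$, and the other loops. So the crossing $x$ disappears and no new one arises.
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.05]
 \draw (0,0) -- (5,0);
 \draw[very thick] (1.5,-0.9) -- (1.5,0.7) -- (3.5,0.7) -- (3.5,-0.9);
 \draw[thick,dashed] (1.3,0) -- (1.3,0.9) -- (3.7,0.9) -- (3.7,0);
 \fill (0,0) circle (2pt) node[left] {$p$};
 \fill (5,0) circle (2pt) node[right] {$q$};
 \node[above] at (0.6,0) {$\alpha$};
 \node[below right] at (1.5,0) {$u$};
 \node[below left] at (3.5,0) {$x$};
 \node[right] at (3.5,-0.75) {$\sigma$};
 \begin{scope}[xshift=7.3cm]
  \draw (0,0) -- (4,0);
  \draw[very thick] (2,-0.9) -- (2,0.9);
  \draw[very thick,dashed] (2,0.28) -- (4.6,0.28) -- (4.6,-0.28) -- (2,-0.28);
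  \fill (0,0) circle (2pt) node[left] {$p$};
  \fill (4,0) circle (2pt) node[right] {$q$};
  \node[above] at (0.8,0) {$\alpha$};
  \node[below left] at (2,0) {$x$};
  \node[right] at (2,-0.75) {$\sigma$};
 \end{scope}
\end{tikzpicture}
\caption{The shortcut of $\alpha$ in Case~1 (left) and the hairpin of $c_j$ in Case~2 (right).}
\label{fig:moves}
\end{figure}

\begin{theorem}[Kratochv\'{\i}l and Ueckerdt~\cite{KU}]\label{thm:main}
Any pseudo-disks $R_1,\ldots,R_n$ with pairwise disjoint finite sets $P_i \subset R_i$ admit non-crossing connectors.
\end{theorem}

\begin{proof}
The union of the regions has infinitely many boundary points, and only finitely many points lie on two of the curves $\partial R_i$. So some point belongs to just one region. Call this region $R_n$, and label the remaining ones in the same manner. Then every open set $U_i = \Int R_i \setminus (R_1 \cup \cdots \cup R_{i-1})$ is non-empty.

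For $i = 1,\ldots,n$ in turn, let $c_i$ be a tiny triangle in $U_i \setminus P$, which automatically misses the earlier loops. Fix a point $p$ on it and apply Lemma~\ref{lem:insert} to each $q \in P_i$. We end with disjoint loops satisfying $P_i \subset c_i \subset R_i$. Deleting a short terminal-free open arc from each loop even gives connectors that are simple arcs.
\end{proof}

\section{Non-Piercing Regions}\label{sec:non-piercing}

This section is not needed for Theorem~\ref{thm:main}. Here a region is a polygon that may have holes, so its boundary consists of finitely many disjoint simple closed curves. Such regions are \emph{non-piercing} if any two boundaries have finitely many common points, all of them crossings, and $R_i \setminus R_j$ is connected or empty for all $i \neq j$. Two boundaries may now cross any number of times.

\begin{theorem}\label{thm:non-piercing}
Theorem~\ref{thm:main} remains true for non-piercing regions.
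\end{theorem}

\begin{proof}
The proofs in Section~\ref{sec:pseudo-disks} apply unchanged once we have (A), and (B) for a loop $c_j$ and a region $R_i$ with $i \neq j$.

For (A), let $F$ be a finite set. The set $R \setminus R'$ is connected and relatively open in the surface $R$, so $R \setminus (R' \cup F)$ is connected too. As boundaries cross wherever they meet, this set is dense in $R \setminus (\Int R' \cup F)$, which is therefore connected.

For (B), suppose that the piece $\sigma$ is an arc. Its ends lie in $R_j \setminus \Int R_i$, which is connected by (A). So they lie in one component of $\mathbb{R}^2 \setminus \Int R_i$, and hence on the same boundary curve of $R_i$. Thus $\sigma$ can again be closed up outside $R_i$.
\end{proof}

\section{Conclusions}

Non-crossing connectors for pseudo-disks, and more generally for non-piercing regions, can be found by removing crossings from one path at a time. The proof is constructive, but every hairpin adds two copies of a part of that path, and we have no polynomial bound on the number of bends. In particular, our argument does not settle the question, raised in~\cite{KU}, of computing the connectors in polynomial time.

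\begin{thebibliography}{9}

\bibitem{BPR}
S.~Buzaglo, R.~Pinchasi, and G.~Rote, \emph{Topological hypergraphs}, Thirty Essays on Geometric Graph Theory (J.~Pach, ed.), Springer, 2013, pp.~71--81.

\bibitem{DGRR}
S.~Dalal, R.~Gangopadhyay, R.~Raman, and S.~Ray, \emph{Sweeping arrangements of non-piercing regions in the plane}, arXiv:2403.16474.

\bibitem{KP}
B.~Keszegh and D.~P\'alv\"olgyi, \emph{Aligned plane drawings of the generalized Delaunay-graphs for pseudo-disks}, arXiv:1806.04217.

\bibitem{KU}
J.~Kratochv\'{\i}l and T.~Ueckerdt, \emph{Non-crossing connectors in the plane}, Theory and Applications of Models of Computation (TAMC 2013), Springer, 2013; arXiv:1201.0917.

\bibitem{Moise}
E.~E.~Moise, \emph{Geometric Topology in Dimensions 2 and 3}, Graduate Texts in Mathematics, vol.~47, Springer, 1977.

\bibitem{RR}
R.~Raman and S.~Ray, \emph{Constructing planar support for non-piercing regions}, Discrete Comput. Geom. \textbf{64} (2020), 1098--1122.

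\bibitem{SSV}
R.~I.~Silveira, B.~Speckmann, and K.~Verbeek, \emph{Non-crossing paths with geographic constraints}, Discrete Math. Theor. Comput. Sci. \textbf{21} (2019), no.~3, \#15.

\end{thebibliography}

\end{document}
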